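\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\renewcommand{\a}{\alpha}
\newcommand{\g}{\gamma}
\renewcommand{\d}{\delta}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\renewcommand{\l}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\bR}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\bE}{\bar E}
\newcommand{\done}{\qed\medskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[ ]{The Bartnik static extension conjecture for axisymmetric data of large mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartnik conjectured that any metric $\g$ and positive function $H$ on $S^2$ occur as the boundary metric and mean curvature of an asymptotically flat static vacuum solution. This is known to fail when $H$ is small.

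We prove that for every axisymmetric pair $(\g,H)$, the data $(\g,\l H)$ have such an extension for all sufficiently large $\l$. There is no curvature condition on $\g$, and the data need not be close to those of a known solution. We also find the mass of the extension to leading order, and show that it equals the Bartnik mass up to a relative error $O(1/\log\l)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the complement of an open ball in $\bR^3$. A metric $g$ on $M$ induces a metric $\g$ on $\partial M=S^2$ and a mean curvature $H$, taken with respect to the normal pointing into $M$. The pair $(\g,H)$ is called the Bartnik data of $g$. The Bartnik mass \cite{Ba1}, in the form used by Anderson and Jauregui \cite{AJ}, is
\begin{equation}\label{bm}
m_B(\g,H)=\inf m_{ADM}(g).
\end{equation}
Here $g$ ranges over the asymptotically flat (AF) metrics on $M$ with non-negative scalar curvature, boundary metric $\g$, boundary mean curvature at most $H$, and no minimal surface surrounding $\partial M$.

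It is shown in \cite{AJ} that a metric attaining \eqref{bm}, with $H>0$, solves the static vacuum equations
\begin{equation}\label{stat}
u\,{\rm Ric}_g=D^2u,\qquad \D_g u=0,\qquad u>0,\qquad u\to1\ \text{at infinity}.
\end{equation}
The minimization problem thus leads to a boundary value problem, for which Bartnik \cite{Ba1}, \cite{Ba2} proposed the following (Conjecture III in \cite{AJ}).

\medskip
\noindent{\bf Static extension conjecture.} Every smooth pair $(\g,H)$ on $S^2$ with $H>0$ is the Bartnik data of a unique AF solution of \eqref{stat} on $M$.
\medskip

Some restriction on the data is necessary. Anderson and Jauregui found bodies for which \eqref{bm} is not attained, and they conjectured that static extensions fail to exist when $\g$ is not round and $H$ is small. Anderson \cite{A3} proved this when the Gauss curvature of $\g$ is a Morse function. Both papers ask for conditions on $(\g,H)$ which do guarantee a solution.

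The positive results with fully prescribed data are perturbative. Miao \cite{Mi2} and Anderson \cite{A1} treated data near a round Euclidean sphere. An and Huang \cite{AH1}, \cite{AH2} treated data near large classes of surfaces in Euclidean space or in a given static solution; see also \cite{AH3}. Data near Schwarzschild spheres are covered by \cite{AAEH} and \cite{E}. A global approach through degree theory was begun in \cite{AK}, and it is used in \cite{A2} to obtain an extension of $(\g,\l H)$ for some undetermined constant $\l$. For axisymmetric data, Cederbaum, Rinne and Strehlau \cite{CRS} recast the conjecture as a free boundary problem for Weyl metrics and studied it numerically. As emphasized in \cite{A3}, even this case has remained difficult.

Our main result is an existence theorem for axisymmetric data of arbitrary shape.

\begin{theorem}\label{main}
Let $\g$ be a smooth metric and $H$ a smooth positive function on $S^2$, both invariant under the rotations about an axis. There are constants $\l_0$ and $C$ such that, for every $\l\ge\l_0$, the pair $(\g,\l H)$ is the Bartnik data of a smooth axisymmetric AF solution $(g_\l,u_\l)$ of \eqref{stat} on $M$. The principal curvatures of $\partial M$ are $\l H(\frac12\pm b)$, with $|b|\le C/\log\l$.
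\end{theorem}

For example, $\g$ may be a long dumbbell with regions of very negative curvature. The constants are uniform over compact families of data. To our knowledge, this is the first existence theorem in which both the metric and the mean curvature are prescribed and are not assumed close to the data of a previously known solution.

These extensions also solve the minimization problem to leading order. Set
$$\cM(\g,H)=\Big(\frac1{16\pi}\int_{S^2}H^{4/3}\,dA_\g\Big)^{3/2}.$$

\begin{theorem}\label{mass}
For $(\g,H)$ as in Theorem \ref{main} and $\l$ large,
$$-\l^2\cM(\g,H)-C\ \le\ m_B(\g,\l H)\ \le\ m_{ADM}(g_\l)\ \le\ -\l^2\cM(\g,H)\Big(1-\frac{C}{\log\l}\Big).$$
\end{theorem}

The integral $\cM$ is the one used by Bray and Jauregui \cite{BJ} to express the mass of a zero area singularity.

The scope of these results is limited in three ways. The symmetry is essential to the proof. We make no claim of uniqueness. Finally, the masses are negative, so these data do not bound bodies of non-negative scalar curvature.

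\medskip

The idea of the proof is as follows. In Weyl coordinates the boundary is a surface of revolution in $\bR^3$, and $\log u$ is harmonic outside it. For large $\l$ this surface is a needle of aspect ratio about $\l$. A bounded change in the Dirichlet data on such a needle changes the flux by only $O(1/\log\l)$. Consequently a bounded change in the shape of $\g$ can be absorbed by a traceless second fundamental form of relative size $1/\log\l$. This mechanism stops working at wavelength $1/\l$. There we use a blow-up argument, in the style of Simon's proof of the Schauder estimates \cite{Si}, together with a Liouville theorem. The resulting a priori estimate allows the Leray--Schauder degree to be computed at round data.

Section 2 reduces the problem to a fixed point equation on $S^2$. The a priori estimate and Theorem \ref{main} are proved in Section 3. Section 4 contains the proof of Theorem \ref{mass} and a closing question.

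\section{Weyl metrics and the Bartnik boundary conditions}

After a scaling and a change of coordinates, we may assume
$$\g=ds^2+X(s)^2d\varphi^2,\qquad 0\le s\le\pi,$$
where $X/\sin s$ is a smooth positive function on $S^2$, equal to $1$ at the poles. Functions on $S^2$ are axisymmetric unless otherwise stated, and a prime denotes $d/ds$. We write $\D f=(Xf')'/X$ and $K=-X''/X$ for the Laplacian and Gauss curvature of $\g$. The H\"older exponent is $\a=\frac12$ throughout.

The unknowns are two functions $u,z$ on $S^2$ such that
\begin{equation}\label{open}
u>0,\qquad G:=\frac{z'}{\l X}>0,\qquad z(0)=0.
\end{equation}
Put $\rho=uX$. In cylindrical coordinates, $(s,\varphi)\mapsto(\rho(s),\varphi,z(s))$ is an embedding of $S^2$ in $\bR^3$, and we identify $M$ with its closed exterior. Let $U$ be the Euclidean harmonic function on $M$ with $U=\log u$ on $\partial M$ and $U\to0$ at infinity. The equation
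\begin{equation}\label{k}
k_\rho-ik_z=\rho\,(U_\rho-iU_z)^2
\end{equation}
has a unique solution $k$ tending to zero at infinity, and $k=0$ on both rays of the axis. By the classical result of Weyl \cite{W} (see also \cite{CRS}), the metric
\begin{equation}\label{weyl}
g=e^{-2U}\big(e^{2k}(d\rho^2+dz^2)+\rho^2d\varphi^2\big)
\end{equation}
is an AF solution of \eqref{stat} with potential $e^U$. Its mass $m$ is determined by $U\sim-m(\rho^2+z^2)^{-1/2}$ at infinity.

Along $\partial M$ write $f_N=z'f_\rho-\rho'f_z$, and define
\begin{equation}\label{qb}
q=-\frac{U_N}{\l H},\qquad b=\frac{G}{uH}+q-\frac12.
\end{equation}
By the divergence theorem,
\begin{equation}\label{komar}
m=-\frac{\l}{2}\int_0^\pi uHq\,X\,ds.
\end{equation}

\begin{lemma}\label{identity}
The metric induced by \eqref{weyl} on $\partial M$ is $e^{2\psi}ds^2+X^2d\varphi^2$, where $\psi$ vanishes at both poles. If $H_g$ is the mean curvature and $V=(\rho'+iz')/X$, then
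\begin{equation}\label{id}
V\big(\psi'+i(e^\psi H_g-\l H)\big)=\D u-Ku-\l^2H^2u\big(q-\tfrac14+b^2\big)+i\l\Big(G'-Hu'+2uHb\frac{X'}X\Big).
\end{equation}
\end{lemma}

\noindent{\bf Proof:} Let $\zeta=\rho+iz$. Then $\psi=k-U+\log|\zeta'|$. At the poles $k=0$ and $|\zeta'|=u$, so $\psi=0$ there. The mean curvature is the geodesic curvature of the meridian plus the normal derivative of $\log(\rho e^{-U})$, so
$$e^\psi H_g=(\arg\zeta')'+k_N-2U_N+z'/\rho.$$
Put $\Upsilon=U'+iU_N$. Since $f'+if_N=\zeta'(f_\rho-if_z)$, equation \eqref{k} gives $k'+ik_N=\rho\Upsilon^2/\zeta'$. Using $U'=\rho'/\rho-X'/X$, we obtain
$$\psi'+ie^\psi H_g=\frac{\zeta''}{\zeta'}-\frac{X'}X+\frac{\rho\Upsilon^2}{\zeta'}-2\Upsilon+\frac{\zeta'}\rho=\frac{V'+u(\zeta'/\rho-\Upsilon)^2}{V}.$$
Now substitute $V=u'+uX'/X+i\l G$ and $\zeta'/\rho-\Upsilon=X'/X+i\l H(\frac12+b)$. \done

Thus $g$ induces the data $(\g,\l H)$ if and only if
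\begin{align}
\D u-Ku&=\l^2H^2u\big(q-\tfrac14+b^2\big),\label{gauss}\\
G'&=Hu'-2uHb\,X'/X.\label{cod}
\end{align}
These are the Gauss and Codazzi equations of $\partial M$. A smooth pair $(u,z)$ satisfying \eqref{open}, \eqref{gauss} and \eqref{cod} will be called a \emph{solution}. For a solution, the principal curvature along the parallels is $z'/\rho-U_N=\l H(\frac12+b)$. The poles are umbilic, so $b$ vanishes there.

We next express solutions as fixed points. Let $(u,z)\in C^{2,\a}\times C^{2,\a}$ satisfy \eqref{open}. The Schauder estimates \cite{GT} give $q\in C^{1,\a}$. Define $\hat z$, with $\hat z(0)=0$, and a constant $\tau$ by
\begin{equation}\label{zhat}
\D\hat z=\l\big(XHu'+X'uH(1-2q)-\tau X^2\big),
\end{equation}
where $\tau$ makes the right side have mean zero. Since $X\partial_s$, $X'$ and $X^2$ are smooth on $S^2$, we have $\hat z\in C^{3,\a}$, and hence $\hat z'/X\in C^{1,\a}$. Let $\hat b$ be given by \eqref{qb} with $\hat z'/(\l X)$ in place of $G$, and define $\hat u\in C^{3,\a}$ by
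$$\D\hat u-\hat u=-u+Ku+\l^2H^2u\big(q-\tfrac14+\hat b^2\big).$$
Set $\cT(u,z)=(\hat u,\hat z)$.

\begin{proposition}\label{fixed}
The map $\cT$ is smooth, and it is compact on bounded sets on which $u$ and $G$ have a positive lower bound. Its fixed points are exactly the solutions.
\end{proposition}

\noindent{\bf Proof:} Smoothness follows by pulling the Dirichlet problem for $U$ back to a fixed exterior domain. On the sets described, the domains $M$ are uniformly of class $C^{2,\a}$, so the image of $\cT$ is bounded in $C^{3,\a}$. In the same way $\cT$ gains a derivative in each $C^{j,\a}$, $j\ge2$. Hence fixed points are smooth.

At a fixed point, \eqref{gauss} holds, and \eqref{cod} holds with the extra term $-\tau X$ on the right. Then \eqref{id} gives
\begin{equation}\label{tau}
\psi'=-\tau\,\l^2XG/|V|^2.
\end{equation}
Since $G>0$ and $\psi(0)=\psi(\pi)=0$, it follows that $\tau=0$. The converse is immediate. \done

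\section{Proof of Theorem \ref{main}}

Let $[f]$ denote the $C^\a$ seminorm of $f$ on $[0,\pi]$. We measure the data and the solution by
$$\d=\|\log(X/\sin s)\|_{C^6(S^2)}+\|\log H\|_{C^6(S^2)},\qquad E=[b]+[q],$$
where the norms refer to the round metric. The main work is the following estimate.

\begin{theorem}\label{apriori}
Given $\Lambda,\kappa>0$, there is $\l_0$ with the following property. If $\d\le\Lambda$ and $\l\ge\l_0$, then every solution with $E\le\frac1{100}$ satisfies
\begin{equation}\label{gap}
E\le\kappa\,\d\qquad\text{and}\qquad\sup|b|\le C(\Lambda)/\log\l.
\end{equation}
Moreover, $1/u$, $1/G$ and the $C^{2,\a}$ norm of $(u,z)$ are bounded in terms of $\Lambda$ and $\l$.
\end{theorem}

We first deduce the existence theorem from it.

\smallskip
\noindent{\bf Proof of Theorem \ref{main}:} Join the given data to round data by
$$X_t=(X/\sin s)^t\sin s,\qquad H_t=H^t,\qquad 0\le t\le1.$$
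Let $\cT_t$ be the corresponding maps. Take $\Lambda=\d+1$ and $\kappa=1/(200\Lambda)$, and fix a large $\l\ge\l_0$. Consider the set of $(t,u,z)$ for which $E<\frac1{100}$, $u>1/R$, $G>1/R$ and $\|(u,z)\|_{C^{2,\a}}<R$. It is bounded and relatively open. For $R$ large, Theorem \ref{apriori} shows that there is no fixed point on its boundary. The Leray--Schauder degree of ${\rm Id}-\cT_t$ on its slices is therefore independent of $t$, cf.~\cite{D}. It suffices to show that at $t=0$ there is exactly one fixed point, and that it is non-degenerate.

At $t=0$ we have $\d=0$, so $E=0$ by \eqref{gap}. Thus $b=0$ and $q$ is constant. By \eqref{cod} and \eqref{gauss}, $u$ is constant and $q=q_0:=\frac14-\l^{-2}$. So $\partial M$ is a spheroid with semi-axes $u$ and $u(\l/4+1/\l)$. Conversely, for this spheroid and any constant $u$, the explicit potential of a spheroid gives
\begin{equation}\label{round}
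q=q_0\,\frac{\log u}{\log(\l/2)}.
\end{equation}
Hence there is exactly one fixed point, with $u=\l/2$. It is a Schwarzschild exterior of negative mass.

Let $(\dot u,\dot z)$ lie in the kernel of ${\rm Id}-D\cT_0$ at this point. It is smooth, since $D\cT_0$ gains a derivative. Consider the Weyl metrics defined by $(u+r\dot u,z+r\dot z)$, for small $r$. Linearizing \eqref{tau} gives $\dot\tau=0$, and then \eqref{id} gives $\dot\psi=\dot H_g=0$. So the Bartnik data of these metrics differ from the round data by $O(r^2)$ in every $C^j$.

After reparametrizing and scaling, each of these metrics is a solution for its own data, with $\d=O(r^2)$. By \eqref{gap} it has $E=O(r^2)$. It follows that $\dot b=0$ and $\dot q$ is constant. The linearizations of \eqref{cod} and \eqref{gauss} then show that $\dot u$ is constant and $\dot q=0$. Thus the variation is a dilation of the spheroid, and \eqref{round} forces $\dot u=\dot z=0$.

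The degree is therefore $\pm1$, and $\cT_1$ has a fixed point. The bound on $b$ is part of \eqref{gap}. \done

\noindent{\bf Proof of Theorem \ref{apriori}:} Put
$$\e=1/\l,\qquad L=\log\l,\qquad\bE=E+\d,\qquad\mu=\bE\,\e^\a.$$
The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\Lambda$, and $\l$ is always assumed large. Note that $\bE\lesssim1$.

On a disc of radius comparable to $\e$, the \emph{dilated} norm of a function is its norm after the disc is enlarged by the factor $1/\e$. We call $f$ \emph{$j$-controlled} if, on every disc of radius $\e$, the difference between $f$ and its value at the center has dilated $C^{j,\a}$ norm $O(\mu)$. The \emph{caps} are the discs of radius $2\e$ about the poles. The bound $[f]\lesssim\bE$ and the property of being $j$-controlled are both preserved when we take smooth functions of quantities ranging over a fixed compact set.

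The proof has five steps.

\vspace{2mm}
\paragraph{\emph{Step 1: Consequences of the boundary equations.}}
Integrating \eqref{gauss} shows that $q-\frac14+b^2+\e^2K/H^2$ vanishes somewhere. Also $b(0)=0$. Hence $b$, $q-\frac14$ and
$$p:=b-q+\tfrac14$$
are all at most $\frac1{50}$ in absolute value. We have $G=uH(\frac14+p)$, so \eqref{cod} becomes
\begin{equation}\label{cod2}
(\tfrac34-p)\,U'=p'+2b\,X'/X+(\tfrac14+p)(\log H)'.
\end{equation}
Equivalently,
\begin{equation}\label{cod3}
\Big(U+\log(\tfrac34-p)-\tfrac13\log H\Big)'=\frac{2b\,X'/X+\frac43p\,(\log H)'}{\frac34-p}.
\end{equation}
Since $|b|\lesssim EX^\a$, it follows that $[U]\lesssim\bE$.

For the rest of the proof we dilate $\bR^3$ by the factor $1/u(0)$. Thus $u$, $G$, $\rho$, $z$ and $m$ are divided by $u(0)$, while the values of $U$, $q$ and $b$ are kept. Equations \eqref{komar}, \eqref{gauss}, \eqref{cod} and \eqref{zhat} are unaffected. Now $u\asymp G\asymp1$, and $U-\log u$ is constant on $\partial M$.

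By \eqref{gauss}, $[\e^2\D u]\lesssim\bE$. On a disc of radius $2\e$, both $u$ and $\e^2\D u$ therefore have oscillation $O(\mu)$. Testing against a bump function gives $\e^2\D u=O(\mu)$, that is,
\begin{equation}\label{gauss2}
q=\tfrac14-b^2-\e^2K/H^2+O(\mu).
\end{equation}
By the Schauder estimates, $u$ is $2$-controlled. By \eqref{cod}, $G$ is $1$-controlled outside the caps.

\vspace{2mm}
\paragraph{\emph{Step 2: The boundary in spheroidal coordinates.}}
Let $Z=z(\pi)/2\asymp\l$ and
$$P=\frac{Z^2\rho^2}{z(2Z-z)}.$$
This function is constant exactly when $\partial M$ is a spheroid. Let $f=GX/\sin s$, and let $f_0(s)$ and $f_\pi(s)$ be its averages over $[0,s]$ and $[s,\pi]$ with respect to $\sin s\,ds$. Then
$$z=\l(1-\cos s)f_0,\qquad 2Z-z=\l(1+\cos s)f_\pi,\qquad P=\Big(\frac{ZuX}{\l\sin s}\Big)^2\frac1{f_0f_\pi}.$$
Hence $P\asymp1$ and $[P]\lesssim\bE$. We have $f_0'=(f-f_0)\cot(s/2)$ with $|f-f_0|\lesssim\bE s^\a$, and similarly for $f_\pi$. It follows that $P$ is $2$-controlled outside the caps.

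We choose two foci on the axis so that, at each pole, the confocal spheroid through that pole osculates $\partial M$. Explicitly, let $Z_0=Z+e$ and $Z_\pi=Z-e$, where $e$ and $c>0$ are determined by
$$Z_0^2-c^2=Z_0P(0)/Z,\qquad Z_\pi^2-c^2=Z_\pi P(\pi)/Z.$$
Subtracting these equations gives $e=O(\e\bE)$, and then $c=Z+O(\e)$. Define coordinates $(\eta,\theta)$ by
$$\rho=c\sinh\eta\sin\theta,\qquad z=Z_0-c\cosh\eta\cos\theta.$$
On $\partial M$, set
\begin{equation}\label{xA}
x=c^2\sinh^2\eta,\qquad A=\frac{\sin\theta}X=\frac u{\sqrt x}.
\end{equation}

\begin{lemma}\label{coords}
On $\partial M$ we have $x\asymp A\asymp\theta'\asymp1$ and $[x]+[A]+[\theta']\lesssim\bE$. The functions $x$ and $A$ are $2$-controlled, and $\theta'$ is $1$-controlled.
\end{lemma}

\noindent{\bf Proof:} By symmetry we may work on $\{s\le3\pi/4\}$. Let $x_0=x(0)=Z_0P(0)/Z$ and $\xi=x-x_0$. The relation $\rho^2/x+(z-Z_0)^2/(c^2+x)=1$ is equivalent to
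\begin{equation}\label{xi}
x\xi+J\xi+Y=0,\qquad J=z(2Z_0-z)-\rho^2,\qquad Y=x_0z(2Z_0-z)-Z_0^2\rho^2.
\end{equation}
Here $J\asymp s^2/\e^2$, and
$$Y=\frac{zZ_0}{Z^2}\Big((P(0)-P)Z_0(2Z-z)+P(0)\,ez\Big).$$
So $r=Y/J$ vanishes at $s=0$, satisfies $[r]\lesssim\bE$, and is $2$-controlled outside the cap. Also $x_0-r=c^2\rho^2/J\asymp1$.

With $T=J/(1+J)$, equation \eqref{xi} reads
$$(1-T)(x-x_0)+T\Big(1-\frac{x_0-r}x\Big)=0.$$
Thus $x$ lies between $x_0$ and $x_0-r$, and the $x$-derivative of the left side is $\asymp1$. Hence $\xi$ is a smooth function of $(T,r)$, with uniform bounds, which vanishes when $r=0$. Since $|T'|\lesssim1/s$ and $|r|\lesssim\bE s^\a$, we get $[x]\lesssim\bE$. Outside the cap, $1-T$ has dilated $C^{2,\a}$ norm $O(\e^2/s^2)$, so $x$ is $2$-controlled there.

On $\{s\le4\e\}$, use \eqref{zhat} with $\hat z=z$ and $\tau=0$. Since $b(0)=0$, its right side is $\l(2G(0)\cos s+O(\mu))$ in the dilated $C^\a$ norm. Therefore, in the dilated $C^{2,\a}$ norm,
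$$\l z=\l^2G(0)(1-\cos s)+O(\mu),\qquad\l^2\rho^2=\l^2\sin^2s+O(\mu).$$
So $J$ is bounded in this norm, and $Y$ differs by $O(\mu)$ from a quadratic polynomial in $\l^2(1-\cos s)$. But $Y=Jr=O(\mu)$ pointwise, so the coefficients of the polynomial are $O(\mu)$. Hence $Y=O(\mu)$ in the dilated $C^{2,\a}$ norm, and by \eqref{xi} so is $\xi$. This proves the claims for $x$, and those for $A$ follow from \eqref{xA}.

Differentiating the formula for $z$ gives
\begin{equation}\label{zeq}
\l G=c\cosh\eta\;A\theta'-\frac{x'\cos\theta}{2cX\cosh\eta}.
\end{equation}
The last term is $O(\l\mu)$ in the dilated $C^\a$ norm, and also in the dilated $C^{1,\a}$ norm outside the cap. So $\theta'\asymp1$ and $[\theta']\lesssim\bE$, and $\theta'$ is $1$-controlled outside the cap. Since $\theta'$ has mean $1$ on $[0,\pi]$ and $A(0)=\theta'(0)$, both $\theta'$ and $A$ equal $1+O(\bE)$. On the cap we therefore have
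\begin{equation}\label{thA}
\theta'=\frac{A'X+AX'}{\cos\theta}=A+sA'+O(\bE\e^2)
\end{equation}
in the dilated $C^{1,\a}$ norm. This completes the proof. \done

\paragraph{\emph{Step 3: The flux of the potential.}}
Let $\vt$ denote the point of the unit sphere with polar coordinates $(\theta,\varphi)$. By Lemma \ref{coords}, $M=\{\eta\ge\eta_b(\vt)\}$ for a function $\eta_b\asymp\e$. The map $(s,\varphi)\mapsto\vt$ and its inverse are bounded in the dilated $C^{2,\a}$ norms, so our estimates hold in either parametrization.

In these coordinates, an axisymmetric function is harmonic if and only if it is annihilated by
$$\cL=\partial_\eta^2+\coth\eta\,\partial_\eta+\D_{S^2}.$$
This operator commutes with \emph{all} rotations of $\vt$, not only those about the axis. The function $U_0=\log\coth(\eta/2)$ satisfies $\cL U_0=0$ and $\sinh\eta\,\partial_\eta U_0=-1$, and $U_0\asymp L$ on $\partial M$. Write
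$$U=\s U_0+W,\qquad a=\sinh\eta\;W_\eta,$$
where the constant $\s$ is chosen so that $W$ vanishes at the pole $s=0$.

By Step 1 and Lemma \ref{coords}, $|W|\lesssim(1+|\s|)\bE$ on $\partial M$. The maximum principle gives $|W|\lesssim(1+|\s|)\bE U_0/L$ on $M$. At infinity $U/U_0\to-m/c$, which is bounded by \eqref{komar}. Hence $|\s|\lesssim1$, and
\begin{equation}\label{supW}
|W|\lesssim\bE\,U_0/L.
\end{equation}
The boundary values of $W$ are $2$-controlled and satisfy $[W]\lesssim\bE$. The Schauder estimates then give $|W_\eta|\lesssim\bE/\e$ where $\eta\lesssim\e$.

Let $\mathcal R$ be a rotation by an angle $d$. The function $W(\eta,\mathcal R\vt)-W(\eta,\vt)$ is defined for $\eta\ge\max(\eta_b(\vt),\eta_b(\mathcal R\vt))$. Since $|\eta_b(\mathcal R\vt)-\eta_b(\vt)|\lesssim\e\bE d^\a$, it is $O(\bE d^\a)$ on the boundary of this domain. By the maximum principle,
\begin{equation}\label{rot}
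|W(\eta,\vt)-W(\eta,\tilde\vt)|\lesssim\bE\,|\vt-\tilde\vt|^\a\,U_0(\eta)/L.
\end{equation}

Put $\eta_1=2\max\eta_b$, and suppose $\eta_1\le\eta\le1$. Apply interior estimates to the differences in \eqref{rot} with $|\vt-\tilde\vt|\lesssim\eta$. Along an orbit of a unit rotation field, the second derivative of $W$ then has oscillation $O(\bE\eta^{\a-2}U_0/L)$ over parameter intervals of length $\eta$. A weighted average of it is a second difference quotient of $W$, which obeys the same bound by \eqref{rot}. Since $\D_{S^2}$ is a sum of squares of rotation fields, we conclude that
\begin{equation}\label{aeta}
|\partial_\eta a|=\sinh\eta\,|\D_{S^2}W|\lesssim\bE\,\eta^{\a-1}U_0/L,\qquad\eta_1\le\eta\le1.
\end{equation}

Next consider the layer $\eta_b\le\eta\le2\eta_1$. Fix $\vt_0$, and choose constants $c_1,c_2$ so that $\widetilde W=W-c_1-c_2U_0$ vanishes at $(\eta_b(\vt_0),\vt_0)$ and at $(2\eta_1,\vt_0)$. Then $|c_2|\lesssim1$, and $|\widetilde W|\lesssim\bE|\vt-\vt_0|^\a$ on both faces of the layer. For a large constant $C_1$, the function
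$$\big(C_1\e^2+|\vt-\vt_0|^2\big)^{\a/2}\Big(1+\frac{4\eta_1^2-\eta^2}{\e^2}\Big)$$
is a supersolution of $\cL$ in the layer. Hence $|\widetilde W|\lesssim\bE(\e+|\vt-\vt_0|)^\a$. By the Schauder estimates, $\widetilde W$ has dilated $C^{2,\a}$ norm $O(\mu)$ on the set where $\eta\le\eta_1$ and $|\vt-\vt_0|\lesssim\e$. In particular the boundary value $a(\vt)$ of $a$ is $1$-controlled, and $\e W_\theta=O(\mu)$ on $\partial M$. Combining this with \eqref{aeta} gives
\begin{equation}\label{aa}
|a(\eta,\vt)-a(\vt)|\lesssim\mu+\bE\,\eta^\a\,U_0(\eta)/L,\qquad\eta_b\le\eta\le1.
\end{equation}

We now integrate $W_\eta=a/\sinh\eta$ from $\eta_b$ to $1$. By \eqref{supW} and \eqref{aa}, on $\partial M$ we have
\begin{equation}\label{asup}
|a|\lesssim\frac{|W|}L+\frac{\bE}{L^2}\lesssim\frac{\bE}L.
\end{equation}
Similarly, let $d=|\vt-\tilde\vt|\ge2\eta_1$. Integrate from $\eta_1$ to $\min(d,1)$ over both points, and subtract. By \eqref{rot} and \eqref{aa},
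$$|a(\vt)-a(\tilde\vt)|\,\log(2+d/\e)\lesssim\bE d^\a+\mu\log(2+d/\e).$$
Since $a$ is $1$-controlled, it follows that
\begin{equation}\label{adiff}
|a(\vt)-a(\tilde\vt)|\lesssim\frac{\bE\,d^\a}{\log(2+d/\e)}\qquad\text{for all } d.
\end{equation}

\vspace{2mm}
\paragraph{\emph{Step 4: Scales much larger or much smaller than $\e$.}}
The coordinates $(\eta,\theta)$ are conformal, so $U_N=\theta'U_\eta-\eta'U_\theta$. Hence
\begin{equation}\label{flux}
\l uHq=cA\big((\s-a)\theta'+\sinh\eta\;\eta'W_\theta\big).
\end{equation}
The last term in the bracket is $O(\mu^2)$ in the dilated $C^{1,\a}$ norm. Together with \eqref{zeq}, this gives
\begin{equation}\label{alg}
q=\frac{\s-a}{\cosh\eta}\,\big(\tfrac12+b-q\big)+O(\mu).
\end{equation}
At $s=0$ we have $b=0$, $q=\frac14+O(\e^\a)$ by \eqref{gauss2}, and $a=O(L^{-2})$ by \eqref{asup}. Therefore
\begin{equation}\label{sigma}
\s=1+O(L^{-2}).
\end{equation}

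Take the difference of \eqref{gauss2}, and of \eqref{alg}, at two points $s,\tilde s$ with $d=|s-\tilde s|\ge\e$. The oscillations of $\cosh\eta$ and $\e^2K/H^2$ are $O(\e^2\bE)$. We obtain a linear system for the differences of $b$ and $q$, which is uniformly invertible because $|b|\le\frac1{50}$. By \eqref{adiff},
\begin{equation}\label{large}
|b(s)-b(\tilde s)|+|q(s)-q(\tilde s)|\lesssim\frac{\bE\,d^\a}{\log(2+d/\e)}.
\end{equation}
For $d\le\e$ this holds by the definition of $E$. In particular, $b$ and $p$ are $O(1/L)$, which is the second inequality in \eqref{gap}.

By \eqref{flux}, $q$ is $1$-controlled. Write \eqref{cod} as
$$(X^2uHb)'=X^2\big(Hu'-(uH(\tfrac12-q))'\big),$$
and integrate from the nearer pole. This gives
\begin{equation}\label{small}
|b'|+|q'|\lesssim\mu/\e.
\end{equation}

Since $U=\s U_0$ at $s=0$, the dilation factor in Step 1 is bounded above and below in terms of $\Lambda$ and $\l$. The last assertion of the theorem now follows from Step 1 and \eqref{zhat}.

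\vspace{2mm}
\paragraph{\emph{Step 5: Blow-up at the scale $\e$.}}
Suppose the first inequality in \eqref{gap} fails along a sequence with $\l\to\infty$. Then $E\ge\kappa'\bE>0$ for a fixed $\kappa'>0$. Choose pairs of points at which the H\"older quotient of $b$ or of $q$ is at least $E/4$. By \eqref{large} and \eqref{small}, their distance is bounded above and below by fixed multiples of $\e$.

After passing to a subsequence, and reversing $s$ if necessary, we are in one of two cases.
\begin{itemize}
\item[(A)] One of the two points, $s_*\le\pi/2$, satisfies $s_*/\e\to\infty$.
\item[(B)] Both points lie within a fixed multiple of $\e$ of the pole $s_*=0$.
\end{itemize}
A subscript $*$ denotes evaluation at $s_*$. Introduce the variables
$$y=\eta/\eta_*,\qquad t=(\theta-\theta_*)/\eta_*.$$
By \eqref{xA} and \eqref{zeq}, $\theta'_*/\eta_*=(\frac14+o(1))\l H_*$. Along a further subsequence, the increments $(f-f_*)/\mu$ of the six functions
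$$f=U,\quad4q,\quad4b,\quad\log\eta,\quad\log A,\quad\log\theta'$$
converge locally uniformly. We call the limits, in the same order,
$$v,\quad Q,\quad B,\quad\beta,\quad v-\beta,\quad\Theta,$$
the fifth being identified by \eqref{xA}. They are functions of $t$, vanishing at $t=0$. We have $v,\beta\in C^{2,\a}$ and $Q,\Theta\in C^{1,\a}$, while $B$ is Lipschitz, and $|v|\lesssim|t|^\a$. By the choice of the points, $B$ and $Q$ do not both vanish identically.

By Step 3, the increments of $(W+a_*U_0)/\mu$ converge in $C^2$, locally and up to the boundary, to a function $w$ on $\{y\ge1\}$ with
$$\cL_0w:=w_{yy}+y^{-1}w_y+\D w=0.$$
From now on, $\D$ is the flat Laplacian in $t$. In case (A) it acts on $\bR$, and in case (B) it acts on radial functions on $\bR^2$. By \eqref{rot}, \eqref{aa} and the Schauder estimates, $w$ and its derivatives of order at most two grow at most polynomially.

Write $\doteq$ for equality on $\{y=1\}$ up to an additive constant. Recall that $b,p,a\to0$ and $\s\to1$. Passing to the limit in \eqref{gauss}, in $U=\s U_0+W$, and in \eqref{flux} gives
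\begin{equation}\label{lim1}
4Q\doteq\D v,\qquad w\doteq v+\beta,\qquad w_y\doteq\Theta-\beta-Q.
\end{equation}
We will show that the following lemma applies in both cases.

\begin{lemma}\label{liouville}
Let $n=1$ or $2$. Let $\Phi$ solve $\cL_0\Phi=0$ on $[1,\infty)\times\bR^n$, with $\Phi$ and $\Phi_y$ continuous and of polynomial growth. Suppose that
\begin{equation}\label{vent}
\Phi\doteq2v,\qquad\Phi_y\doteq3v-\tfrac14\D v,
\end{equation}
where $v$ has sublinear growth. Then $v$ is constant.
\end{lemma}

\noindent{\bf Proof:} Take the Fourier transform in $\bR^n$, with dual variable $\omega$. On $\{\omega\ne0\}$, the distribution $\hat\Phi$ solves the modified Bessel equation in $y$. Let $K_0$ be the exponentially decaying Bessel function. The Wronskian
$$y\big(K_0(|\omega|y)\,\hat\Phi_y-\hat\Phi\,\partial_yK_0(|\omega|y)\big)$$
is independent of $y$. It tends to zero as $y\to\infty$, as a distribution on $\{\omega\ne0\}$, so it vanishes. At $y=1$ this says
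$$\Big(3+\tfrac14|\omega|^2-2|\omega|\,\frac{K_0'(|\omega|)}{K_0(|\omega|)}\Big)\hat v=0.$$
The factor is positive, since $K_0>0>K_0'$. So $\hat v$ is supported at the origin. Thus $v$ is a polynomial, and hence a constant. \done

Consider first case (A). Since $[\theta']\lesssim\bE$, we have $\theta'-\theta/s=O(\bE s^\a)$ and $\theta/s=1+O(\bE)$. It follows that $(\log A)'=O(\bE s^{\a-1})$, and the same bound holds for $bX'/X$. Near $s_*$ this is $o(\mu/\e)$. Hence $\beta=v$, and the limits of \eqref{cod2} and \eqref{zeq} are
$$3v=B-Q,\qquad v+B-Q\doteq\Theta.$$
So $\Theta\doteq4v$, and \eqref{lim1} shows that $\Phi=w$ satisfies \eqref{vent}.

In case (B), put $D=t\,\partial_t$. The limits of \eqref{thA}, \eqref{zeq} and \eqref{cod2} are
\begin{gather}
\Theta=(D+1)(v-\beta),\qquad v+B-Q\doteq(D+2)(v-\beta)-\beta_t/t,\label{lim2}\\
3Dv=(D+2)B-DQ.\label{lim3}
\end{gather}
All the limit functions are smooth. Indeed, \eqref{lim2} and \eqref{lim3} imply
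$$\D\big(t^2v-(1+t^2)\beta\big)\doteq(4D+2)v-2Q.$$
So if $Q\in C^{j,\a}$, then $v$, $\beta$ and $w$ are in $C^{j+2,\a}$, and $Q\in C^{j+1,\a}$ by the last equation in \eqref{lim1}.

From \eqref{lim1} and \eqref{lim2},
$$w_y\doteq(D+2)(v-\beta)-v-Q\doteq B-2Q+\beta_t/t.$$
Since $(D+2)(\beta_t/t)=\D\beta$, equation \eqref{lim3} gives
$$(D+2)w_y\doteq3Dv-(D+4)Q+\D\beta.$$
Let $\mathbb D=y\,\partial_y+D$ be the generator of dilations, so that $\cL_0\mathbb D=(\mathbb D+2)\cL_0$. Then $\chi=(\mathbb D+2)w$ solves $\cL_0\chi=0$. The function $\beta$ drops out of its Cauchy data:
\begin{align*}
\chi&\doteq w_y+(D+2)(v+\beta)\doteq(2D+3)v-Q,\\
\chi_y&\doteq-\D(v+\beta)+(D+2)w_y\doteq D(3v-Q)-2\D v.
\end{align*}
Define
$$\Phi(y,t)=2v(t/y)+\int_1^y\chi(r,rt/y)\,\frac{dr}r.$$
Then $\mathbb D\Phi=\chi$, and $\Phi$, $\Phi_y$ have polynomial growth. On $\{y=1\}$ we have $\Phi=2v$ and $\Phi_y=\chi-2Dv\doteq3v-Q$, which is \eqref{vent}. Moreover, on $\{y=1\}$,
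$$\cL_0\Phi=\chi_y-D\Phi_y+2\D v\doteq0.$$
Since $(\mathbb D+2)\cL_0\Phi=\cL_0\chi=0$, it follows that $\cL_0\Phi=c_0y^{-2}$ everywhere, for a constant $c_0$. Subtracting $\frac12c_0\log^2y$ from $\Phi$ gives a solution of $\cL_0\Phi=0$ with the same Cauchy data.

In both cases Lemma \ref{liouville} gives $v=0$, and then $Q=0$ by \eqref{lim1}. In case (A) we get $B=0$ at once. In case (B) we get $(D+2)B=0$, so again $B=0$. This is a contradiction, and the proof of Theorem \ref{apriori} is complete. \done

\section{Remarks on the minimization problem}

In this section we compare the mass of the solutions above with the Bartnik mass. The lower bound adapts to a smooth boundary the use of inverse mean curvature flow for a single zero area singularity, due to Robbins \cite{R}; see also \cite{BJ}.

\smallskip
\noindent{\bf Proof of Theorem \ref{mass}:} We first compute $m=m_{ADM}(g_\l)$, undoing the dilation of Step 1. By \eqref{large}, $\int_0^\pi|b|X^{-1}ds\lesssim1/L$, and $p=O(1/L)$. So \eqref{cod3} gives
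$$u=C_0H^{1/3}\big(1+O(1/L)\big)$$
for a constant $C_0=C_0(\l)$. Write $\simeq$ for equality up to a factor $1+O(1/L)$. By \eqref{komar}, and since $c\simeq Z=\frac\l2\int_0^\pi GX\,ds$,
\begin{equation}\label{m1}
-m\simeq c\simeq\l\,C_0\,\cM^{2/3}.
\end{equation}

Now evaluate at the pole $s=0$. There $u=e^{\s U_0}\simeq2/\eta$, by \eqref{sigma}. Also $u=cA\sinh\eta$, and $cA^2\simeq\l uH/4$ by \eqref{zeq}. Eliminating $\eta$ and $A$ gives $u^3\simeq c\l H$, that is, $C_0^3\simeq c\l$. Together with \eqref{m1}, this yields
$$m\simeq-\l^2\cM.$$
As $m<0$, the positive mass theorem excludes surrounding minimal surfaces. So $g_\l$ competes in \eqref{bm}, and $m_B\le m$.

For the lower bound we attach a collar inside $\partial M$. Let $f=C_2-\frac23\log H$, where the constant $C_2$ is chosen so that $f>0$. For $0<\nu\le1$, consider the metric
$$N^2dt^2+e^{2tf}\g\quad\text{on }[-1,0]\times S^2,\qquad N=\frac{2f}{H_t},\qquad H_t=\l He^{-t(3f/2+\nu)}.$$
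Its slices are umbilic, with mean curvature $H_t$. If $K_t$ and $\D_t$ are their Gauss curvature and Laplacian, the scalar curvature is
$$2K_t-\frac{2\D_tN}N-\frac32H_t^2-\frac{2\,\partial_tH_t}N=2K_t-\frac{2\D_tN}N+\frac\nu fH_t^2.$$
The first two terms are bounded independently of $\l$ and $\nu$. So the scalar curvature is positive for $\nu=C_3\l^{-2}$, with $C_3$ large. The slice $t=0$ has data $(\g,\l H)$. On the slice $\Sigma=\{t=-1\}$ the mean curvature is constant, and
$$\big(|\Sigma|/16\pi\big)^{3/2}H_{-1}^2=\l^2e^{2\nu}\cM.$$

Glue the collar to any metric $g$ competing in \eqref{bm}. The mean curvature does not increase across the seam. By Miao's smoothing \cite{Mi1} and a small conformal change, we may assume the result is smooth with non-negative scalar curvature. This changes the mass and the data of $\Sigma$ by arbitrarily small amounts.

We now use the theorem of Huisken and Ilmanen \cite{HI} (see also \cite{BM}): for an AF metric of non-negative scalar curvature on the complement of a ball, the ADM mass is at least the Hawking mass
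$$\sqrt{\frac{|\Sigma'|}{16\pi}}\,\Big(1-\frac1{16\pi}\int_{\Sigma'}H_{\Sigma'}^2\Big)$$
of the outermost least-area enclosure $\Sigma'$ of the boundary. Here $|\Sigma'|\le|\Sigma|$, and $0\le H_{\Sigma'}\le H_{-1}$ almost everywhere. Hence
$$m_{ADM}(g)\ge-\l^2e^{2\nu}\cM\ge-\l^2\cM-C.$$
\done

The lower bound just proved uses no symmetry. Theorem \ref{mass} does not show that $g_\l$ attains the Bartnik mass exactly, and we do not know whether it does.

Axisymmetry enters the existence proof twice. It makes the interior equation linear, and it turns the Codazzi equation into the ordinary differential equation \eqref{cod3}, which fixes the shape of the needle to leading order. We have no substitute for either fact in general.

\vspace{2mm}
\noindent{\bf Question.} Does the conclusion of Theorem \ref{main} hold for all smooth $(\g,H)$ on $S^2$ with $H>0$?

\end{document}
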